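\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Exact MMSE Crossing Condition for Non-Degraded MIMO Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``single crossing point'' property compares the MMSE matrix of an arbitrary input with that of a Gaussian input along a degraded family of channels. This paper removes the degradedness assumption. For any two MIMO Gaussian channels, one log-determinant condition decides whether an input can have its MMSE matrix below a given Gaussian one at the first receiver and above another at the second. The condition is necessary at every blocklength and asymptotically sufficient for every non-degraded pair. For strictly degraded pairs it reduces to the single crossing property. We also show that its natural extension to inputs with a covariance constraint is false, even with time sharing. As an application we find the secrecy capacity of the MIMO wiretap channel under MMSE constraints at both receivers.
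\end{abstract}

\section{Introduction}
The I-MMSE relationship \cite{GSV,PV} turns bounds on the minimum mean-square error (MMSE) into bounds on the mutual information of the channel
\begin{equation}\label{eq:channel}
Y=HX+N ,
\end{equation}
where $N$ is standard Gaussian. One such bound is the single crossing property of Guo, Wu, Shamai and Verd\'u \cite{GWSV}: in the scalar channel, an MMSE curve that is below a Gaussian MMSE curve stays below it as the SNR grows.

Bustin, Payar\'o, Palomar and Shamai \cite{BPPS10,BPPS13} proved a matrix version. Along a non-decreasing path of diagonal channel matrices, each eigenvalue of the difference $Q$ between a Gaussian MMSE matrix and an arbitrary one crosses zero at most once. Reeves, Pfister and Dytso \cite{RPD} showed that $E(S)^{-1}-S$ is monotone in the matrix SNR $S=H^TH$, where $E$ is the MMSE matrix. This gives the property along every degraded path, diagonal or not. The MMSE of codes at two receivers of the scalar channel, which is always degraded, was studied in \cite{BS,BSPS}.

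All these results need $S_1\preceq S_2$, and two MIMO channels are usually not ordered. What does a small MMSE at $S_1$ then imply at $S_2$? Theorem~\ref{th:main} gives the exact answer. For parallel channels $S_1=\diag(s_i)$, $S_2=\diag(t_i)$ with positive entries it reads as follows. Suppose that the MMSE matrix is below that of $\cN(0,\diag(a_i))$ at $S_1$, and above that of $\cN(0,\diag(b_i))$ at $S_2$. Then
\begin{equation}\label{eq:parallel}
\sum_{i:\,s_i<t_i}\log^+\frac{(1+t_ib_i)(1+s_ia_i)}{(1+s_ib_i)(1+t_ia_i)}
\;\le\;\sum_{i:\,s_i>t_i}\log\frac{s_i}{t_i}.
\end{equation}
If every subchannel improves, this says $b_i\le a_i$, which is single crossing. If some subchannel deteriorates, the right side is the exact budget for crossings in the reverse direction.

The necessity proof uses channel enhancement, which is due to Weingarten, Steinberg and Shamai \cite{WSS}; see also \cite{LV}, and \cite{LS,BLPS} for the wiretap channel. Here it is applied to two coupled covariance matrices, and MMSE constraints replace the covariance constraint. Sufficiency uses standard wiretap coding \cite{CK} and channel resolvability \cite{HV,Hay}.

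Sections~\ref{sec:def} and \ref{sec:pre} give definitions and three lemmas. Section~\ref{sec:mi} bounds a difference of mutual informations, and Section~\ref{sec:main} derives the main result from that bound. Section~\ref{sec:three} disproves the extension to a covariance constraint. Section~\ref{sec:app} treats the wiretap channel.

\section{Definitions}\label{sec:def}
An \emph{input of length $m$} is a random vector $X=(X_1,\dots,X_m)$, $X_k\in\mathbb R^n$, with finite second moments. Each letter is sent through \eqref{eq:channel} with independent noise. The setting of \cite{BPPS10} is $m=1$. Side information $U$ may depend on $X$ arbitrarily, and $(U,X)$ is independent of the noise. All quantities below depend on $H$ only through $S=H^TH\succeq0$, so we write $Y_S$ for the output. Logarithms are natural.

Let $\cE_{X|U}(S)=\Ex\Cov(X\mid Y_S,U)$ be the $nm\times nm$ MMSE matrix, and let $E_{X|U}(S)$ be the average of its $m$ diagonal blocks. Put $\cI_{X|U}(S)=\frac2m I(X;Y_S|U)$. A constant $U$ is omitted. For $S\preceq S'$ the I-MMSE relationship \cite{GSV,PV} reads
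\begin{equation}\label{eq:immse}
\cI_{X|U}(S')-\cI_{X|U}(S)=\int_0^1\tr\big[(S'-S)\,E_{X|U}(S+t(S'-S))\big]dt .
\end{equation}
For i.i.d.\ $\cN(0,C)$ letters, $E_X$ and $\cI_X$ equal
\[
G_C(S)=C(\Id+SC)^{-1},\qquad g_C(S)=\log|\Id+SC| .
\]
The matrix studied in \cite{BPPS10} is $Q_C(S)=G_C(S)-E_X(S)$.

Given two channels $S_1,S_2\succeq0$, write $Y_i=Y_{S_i}$ and $W(C)=g_C(S_1)-g_C(S_2)$. For $A,B\succeq 0$ define
\begin{equation}\label{eq:Psi}
\Psi(A,B)=\sup\big\{W(C_2)-W(C_1):\ 0\preceq C_1\preceq A,\ \ C_2\succeq B,\ \ C_2\succeq C_1\big\}.
\end{equation}
The value $+\infty$ is allowed. If $X=U+V$ with independent $U\sim\cN(0,C_2-C_1)$ and $V\sim\cN(0,C_1)$, the objective in \eqref{eq:Psi} is $2[I(U;Y_1)-I(U;Y_2)]$.

\section{Preliminaries}\label{sec:pre}
An \emph{order isomorphism} is a bijection that preserves $\preceq$ in both directions. The map $C\mapsto G_C(S)$ is an order isomorphism from $\{C\succeq0\}$ onto $\{F\succeq0:S^{1/2}FS^{1/2}\prec\Id\}$. Indeed, its inverse is $F\mapsto F(\Id-SF)^{-1}$, both sets are convex, and both differentials are congruences. Moreover,
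\[
G_C(S)-G_{C'}(S)=(\Id+CS)^{-1}(C-C')(\Id+SC')^{-1}.
\]
Replace $S$ by $tS$, $t\in[0,1]$. The rank stays constant, so this difference has the same inertia as $C-C'$.

The first lemma is the known degraded result \cite{BPPS13,RPD}. We prove it in the form needed here.

\begin{lemma}\label{lem:deg}
Write $E=E_{X|U}$ and $\cI=\cI_{X|U}$. For each $S$ there is a unique $C_{X|U}(S)\succeq0$ with $E(S)=G_{C_{X|U}(S)}(S)$. If $S\preceq S'$, then $C_{X|U}(S')\preceq C_{X|U}(S)$, and the following hold.
\begin{enumerate}
\item[(a)] If $E(S)\preceq G_C(S)$, then $E(S')\preceq G_C(S')$ and $\cI(S')-\cI(S)\le g_C(S')-g_C(S)$.
\item[(b)] If $E(S')\succeq G_C(S')$, then $\cI(S')-\cI(S)\ge g_C(S')-g_C(S)$.
\item[(c)] $\cI(S')-\cI(S)\ge0$, and this difference is at most $\log|S'|-\log|S|$ if $S\succ0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observing $Y_{S'}$ is equivalent to observing $Y_S$ together with $Y'_k=HX_k+N'_k$, where $H=(S'-S)^{1/2}$ and the noise is new. Let $\hat X_k=\Ex[X_k|Y_S,U]$ and $F=E(S)$. The estimates
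\[
\hat X_k+FH(\Id+HFH)^{-1}(Y'_k-H\hat X_k)
\]
have average error matrix $G_F(S'-S)$. Hence $E(S')\preceq G_F(S'-S)$. Taking $S=0$ shows that $C_{X|U}$ is well defined. If $F=G_C(S)$, then $G_F(S'-S)=G_C(S')$, which gives monotonicity.

The hypothesis of (a) or of (b) therefore persists on the whole segment from $S$ to $S'$, and we integrate by \eqref{eq:immse}. For (c), integrate $0\preceq E(S)\preceq S^{-1}$.
\end{proof}

Since $Q_C(S)$ has the inertia of $C-C_X(S)$, the monotonicity of $C_X$ contains the theorem of \cite{BPPS10}.

The next lemma supplies the algebra for enhancement. For $\Delta\succ-\Id$ and $0\preceq Z\preceq\Id$ put
\[
w_\Delta(Z)=\log|\Id+\Delta Z|,\qquad
\Gamma_\Delta(Z)=\nabla_Z w_\Delta(Z)=(\Id+\Delta Z)^{-1}\Delta,\qquad \bar Z=\Id-Z .
\]
The matrix $\Gamma_\Delta(Z)$ is symmetric. For $Z=G_C(\Id)$ we have $w_\Delta(Z)=g_C(\Id+\Delta)-g_C(\Id)$.

\begin{lemma}\label{lem:alg}
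Let $0\preceq Z,Z'\preceq\Id$.
\begin{enumerate}
\item[(a)] The map $\Delta\mapsto\Gamma_\Delta(Z)$ is an order isomorphism from $\{\Delta\succ-\Id\}$ onto
\[
\Omega_Z=\{\Gamma=\Gamma^T:\ Z^{1/2}\Gamma Z^{1/2}\prec\Id,\ \ \bar Z^{1/2}\Gamma\bar Z^{1/2}\succ-\Id\}.
\]
\item[(b)] Suppose that $\Gamma_{\Delta'}(Z)-\Gamma_\Delta(Z)=M$ and $M(Z'-Z)=0$. Then $\Gamma_{\Delta'}(Z')-\Gamma_\Delta(Z')=M$, and $w_{\Delta'}-w_\Delta$ has the same value at $Z$ and at $Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With $\Gamma=\Gamma_\Delta(Z)$,
\[
\Id-\Gamma Z=(\Id+\Delta Z)^{-1},\qquad \Id+\Gamma\bar Z=(\Id+\Delta Z)^{-1}(\Id+\Delta).
\]
Along $t\Delta$, $t\in[0,1]$, both matrices start at $\Id$, stay invertible and have real eigenvalues. So their eigenvalues are positive, that is, $\Gamma\in\Omega_Z$.

Conversely, for $\Gamma\in\Omega_Z$ put $\Delta=(\Id-\Gamma Z)^{-1}\Gamma$. The symmetric matrix $\Id+\Delta=(\Id-\Gamma Z)^{-1}(\Id+\Gamma\bar Z)$ stays invertible along $t\Gamma$, so it is positive definite. The two maps are inverse to each other. Both domains are convex, and $d\Gamma=(\Id+\Delta Z)^{-1}\,d\Delta\,(\Id+Z\Delta)^{-1}$ is a congruence. Hence both maps are monotone.

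(b) Let $D=Z'-Z$ and $\Gamma=\Gamma_\Delta(Z)$. From $\Id+\Delta Z'=(\Id+\Delta Z)(\Id+\Gamma D)$ we get
\[
w_\Delta(Z')-w_\Delta(Z)=\log|\Id+\Gamma D|,\qquad \Gamma_\Delta(Z')=(\Id+\Gamma D)^{-1}\Gamma .
\]
Replacing $\Gamma$ by $\Gamma+M$ leaves $\Gamma D$ unchanged. Also $(\Id+\Gamma D)^{-1}M=M$, because $DM=0$.
\end{proof}

The last lemma is a random coding statement that controls the full MMSE matrices.

\begin{lemma}\label{lem:code}
Let $U_0\in\mathbb R^n$ have moments of all orders, let $V_0\sim\cN(0,C_1)$ be independent of $U_0$, and put $X_0=U_0+V_0$. Suppose that $0\le R<I(U_0;Y_1)-I(U_0;Y_2)$ for this input. Then there are stochastic encoders of length $m$, for a uniform message $T$ with $\lceil e^{mR}\rceil$ values, such that as $m\to\infty$:
\begin{enumerate}
\item[(a)] the error probability at receiver 1 and the leakage $I(T;Y_2)$ tend to zero;
\item[(b)] $\cE_X(S_1)-\Id_m\otimes G_{C_1}(S_1)$, $\ \cE_X(S_2)-\Id_m\otimes E_{X_0}(S_2)$ and $\Ex XX^T-\Id_m\otimes\Ex X_0X_0^T$ tend to zero in operator norm.
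\end{enumerate}
\end{lemma}
\begin{proof}
Choose $R'$ and $\delta_0>0$ with $I(U_0;Y_{S_2+\delta_0\Id})<R'<I(U_0;Y_1)-R$. Let $J=\lceil e^{mR'}\rceil$. Draw a codebook $\cC=\{u(t,j)\}$, with $J$ words per message and i.i.d.\ letters distributed as $U_0$. Send $X=U+V$, where $U=u(T,T')$, the index $T'$ is uniform, and $V$ has i.i.d.\ $\cN(0,C_1)$ letters. Averaged over $\cC$, the letters of $X$ are i.i.d.\ copies of $X_0$.

Call a sequence \emph{negligible} if it is $O(m^{-r})$ for every $r$. In any of the channels, $p(y|u)$ is a nondegenerate Gaussian density, and $-c(1+\|y\|^2)\le\log p(y)\le c$ by Jensen's inequality. So the information density $\log[p(Y|U_0)/p(Y)]$ has all moments. Its $m$-letter sum therefore deviates from its mean by a fixed multiple of $m$ with negligible probability.

\emph{Receiver 1.} Threshold decoding recovers $(T,T')$ with negligible average error probability $P_e$. Let $U'$ be a conditionally independent copy of $U$ given $(Y_1,\cC)$. Then $\Pr(U'\ne U)\le2P_e$, and by Cauchy--Schwarz
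\[
\Ex\tr\Cov(U|Y_1,\cC)=\tfrac12\Ex\|U-U'\|^2=O(m\sqrt{P_e}).
\]
Given $(U,Y_1,\cC)$, the vector $X$ has covariance $\Id_m\otimes G_{C_1}(S_1)$, and its mean is a fixed letterwise linear function of $(U,Y_1)$. By the law of total covariance, the first difference in (b) is positive semidefinite with expected trace $O(m\sqrt{P_e})$.

\emph{Receiver 2.} Let $Y'=Y_{S_2+\delta_0\Id}$, and let $\imath$ be the $m$-letter information density of $(U,Y')$. Jensen's inequality over the untransmitted words gives
\[
\kappa:=I(\cC,T;Y')=\Ex\log\frac{J^{-1}\sum_jp(Y'|u(T,j))}{p(Y')}\le\Ex\log(1+e^{\imath}/J).
\]
Split the last expectation at $\imath=m(R'-\gamma)$, for a small $\gamma>0$, and use Cauchy--Schwarz on the upper part. This shows that $\kappa$ is negligible. In particular $I(T;Y_2|\cC)\le\kappa$.

The derivative of $\tr E_{X_0}(S_2+\delta\Id)$ in $\delta$ is $-\Ex\tr[\Cov(X_0|Y)^2]$ \cite{PP}, which is at least $-\Ex\|X_0\|^4$. For $0<\delta\le\delta_0$, \eqref{eq:immse} therefore gives
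\begin{align*}
\delta\tr E_{X|\cC}(S_2)&\ge\cI_{X|\cC}(S_2+\delta\Id)-\cI_{X|\cC}(S_2)\\
&\ge\cI_{X_0}(S_2+\delta\Id)-\cI_{X_0}(S_2)-2\kappa/m\\
&\ge\delta\tr E_{X_0}(S_2)-\delta^2\Ex\|X_0\|^4-2\kappa/m .
\end{align*}
With $\delta=m^{-2}$ we obtain $\tr\cE_{X|\cC}(S_2)\ge m\tr E_{X_0}(S_2)-o(1)$.

Now apply the optimal estimator of $X_0$ letter by letter, and let $L_\cC$ be its error matrix for the codebook $\cC$. This matrix dominates the MMSE matrix of that codebook, and we have just shown that the expected trace of the gap is $o(1)$. Also, $L_\cC$ is an average of at least $J$ i.i.d.\ matrices with mean $\Id_m\otimes E_{X_0}(S_2)$ and mean squared Frobenius norm $O(m^2)$. So it differs from its mean by $O(m/\sqrt J)$ in expected norm. The same concentration applies to $\Ex[XX^T|\cC]$.

The sum of all the quantities in (a) and (b) thus has vanishing mean over $\cC$. Some codebook is no worse than the mean.
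\end{proof}

\section{From MMSE Constraints to the Mutual Information}\label{sec:mi}
First let $S_2=\Id$ and $S_1=\Id+\Delta$. Put $Z_A=G_A(\Id)$ and $Z_B=G_B(\Id)$. The substitution $Z_i=G_{C_i}(\Id)$ turns \eqref{eq:Psi} into
\begin{equation}\label{eq:P}
e^{\Psi(A,B)}=\max\Big\{\frac{|\Id+\Delta Z_2|}{|\Id+\Delta Z_1|}:\ 0\preceq Z_1\preceq Z_A,\ \ Z_B\preceq Z_2\preceq\Id,\ \ Z_1\preceq Z_2\Big\}.
\end{equation}
Here the feasible set is compact and convex, and its points with $Z_2\prec\Id$ are dense in it. The denominator is positive because $Z_A\prec\Id$ and $\Delta\succeq-\Id$.

Let $S_1\succ0$. A feasible pair is a \emph{KKT point} if there are $M,K_1,K_2,L_1,L_2\succeq0$ with
\begin{equation}\label{eq:kkt}
\begin{aligned}
\Gamma_\Delta(Z_1)+M&=L_1-K_1, & L_1Z_1&=0, & K_1(Z_A-Z_1)&=0,\\
\Gamma_\Delta(Z_2)+M&=K_2-L_2, & K_2(\Id-Z_2)&=0, & L_2(Z_2-Z_B)&=0,
\end{aligned}
\end{equation}
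and $M(Z_2-Z_1)=0$. If $A\succ0$, every maximizer is a KKT point. Indeed, the constraints are linear matrix inequalities, and $(\epsilon\Id,(1-\epsilon)\Id)$ is strictly feasible for small $\epsilon$.

\begin{lemma}\label{lem:enh}
Let $S_2=\Id$ and $S_1\succ0$, and let $(Z_1,Z_2)$ be a KKT point. If $E_{X|U}(S_1)\preceq G_A(S_1)$ and $E_X(S_2)\succeq G_B(S_2)$, then
\[
\tfrac2m\big[I(U;Y_1)-I(U;Y_2)\big]\le w_\Delta(Z_2)-w_\Delta(Z_1).
\]
In particular, every KKT point is a global maximizer in \eqref{eq:P}.
\end{lemma}
\begin{proof}
We construct three auxiliary channels $\tilde S=\Id+\tilde\Delta$ and $S^\pm=\Id+\Delta^\pm$. Note that $\Gamma_0=0$ and $w_0=0$.

\emph{Step 1: construction.} The matrices $L_1-K_1$ and $L_1$ both dominate $\Gamma_\Delta(Z_1)$, and $Z_1^{1/2}L_1Z_1^{1/2}=0$. So both lie in $\Omega_{Z_1}$. By Lemma~\ref{lem:alg}(a) we may define $\tilde\Delta$ and $\Delta^+$ by
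\[
\Gamma_{\tilde\Delta}(Z_1)=L_1-K_1,\qquad \Gamma_{\Delta^+}(Z_1)=L_1 ,
\]
and then $S_1\preceq\tilde S\preceq S^+$ and $\Id\preceq S^+$. Since $M(Z_2-Z_1)=0$, Lemma~\ref{lem:alg}(b) gives $\Gamma_{\tilde\Delta}(Z_2)=K_2-L_2$ and
\begin{equation}\label{eq:same}
w_{\tilde\Delta}(Z_2)-w_{\tilde\Delta}(Z_1)=w_\Delta(Z_2)-w_\Delta(Z_1).
\end{equation}
Thus $K_2-L_2\in\Omega_{Z_2}$. As $K_2\bar Z_2=0$ and $L_2\succeq0$, also $-L_2\in\Omega_{Z_2}$. Define $\Delta^-$ by $\Gamma_{\Delta^-}(Z_2)=-L_2$. Then $0\prec S^-\preceq\tilde S$ and $S^-\preceq\Id$.

\emph{Step 2: the conditional information.} Lemma~\ref{lem:deg}(a) gives $E_{X|U}(\tilde S)\preceq G_A(\tilde S)$. By Lemma~\ref{lem:deg}(c) and (a),
\begin{align}
\cI_{X|U}(\Id)-\cI_{X|U}(\tilde S)&\le\cI_{X|U}(S^+)-\cI_{X|U}(\tilde S)
\le w_{\Delta^+}(Z_A)-w_{\tilde\Delta}(Z_A)\nonumber\\
&=w_{\Delta^+}(Z_1)-w_{\tilde\Delta}(Z_1)=-w_{\tilde\Delta}(Z_1).\label{eq:step2}
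\end{align}
Both equalities come from Lemma~\ref{lem:alg}(b). The first uses $K_1(Z_A-Z_1)=0$. The second uses $L_1Z_1=0$, which gives $w_{\Delta^+}(Z_1)=w_{\Delta^+}(0)=0$.

\emph{Step 3: the unconditional information.} By Lemma~\ref{lem:deg}(c) and (b), respectively,
\begin{align*}
\cI_X(\tilde S)-\cI_X(S^-)&\le w_{\tilde\Delta}(\Id)-w_{\Delta^-}(\Id)=w_{\tilde\Delta}(Z_2)-w_{\Delta^-}(Z_2),\\
\cI_X(S^-)-\cI_X(\Id)&\le w_{\Delta^-}(Z_B)=w_{\Delta^-}(Z_2).
\end{align*}
The equalities are Lemma~\ref{lem:alg}(b), with $K_2(\Id-Z_2)=0$ and $L_2(Z_2-Z_B)=0$. Adding the two lines,
\begin{equation}\label{eq:step3}
\cI_X(\tilde S)-\cI_X(\Id)\le w_{\tilde\Delta}(Z_2).
\end{equation}

\emph{Step 4: conclusion.} We have $\frac2mI(U;Y_S)=\cI_X(S)-\cI_{X|U}(S)$, and $I(U;Y_1)\le I(U;Y_{\tilde S})$ by data processing. Add \eqref{eq:step2} and \eqref{eq:step3} and use \eqref{eq:same}. For the last claim, apply the inequality to the Gaussian pairs $(U,X)$ described after \eqref{eq:Psi}.
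\end{proof}

We now remove the restrictions on the channels and allow vanishing errors in the hypotheses.

\begin{lemma}\label{lem:mi}
Let $S_1,S_2,A,B\succeq0$. Consider a sequence of pairs $(U,X)$, of arbitrary lengths $m$, with
\[
E_{X|U}(S_1)\preceq G_A(S_1)+o(1)\Id,\qquad E_X(S_2)\succeq G_B(S_2)-o(1)\Id .
\]
Then $\limsup\frac2m[I(U;Y_1)-I(U;Y_2)]\le\Psi(A,B)$.
\end{lemma}
\begin{proof}
\emph{The case $S_2=\Id$.} For $\delta>0$ we have $G_{A+\delta\Id}(S_1)\succ G_A(S_1)$. So we can choose $\delta_j\downarrow0$ such that, for large $j$, the $j$th pair satisfies $E_{X|U}(S_1)\preceq G_{A+\delta_j\Id}(S_1)$. By Lemma~\ref{lem:deg}(a), this persists when $S_1$ is replaced by $S_1+\delta_j\Id$. That replacement does not decrease $I(U;Y_1)$.

Apply Lemma~\ref{lem:enh} at a maximizer of \eqref{eq:P} for the data $S_1+\delta_j\Id$, $A+\delta_j\Id$ and $B_j=C_X(\Id)$. Since $Z_{B_j}=E_X(\Id)\succeq Z_B-o(1)\Id$, every limit point of these maximizers is feasible for the original problem. The ratio in \eqref{eq:P} is continuous in $(\Delta,Z_1,Z_2)$ at such a point, which proves the claim.

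\emph{General $S_2$.} If $S_2v=0\ne S_1v$ for some $v$, then $W(B+tvv^T)\to\infty$ as $t\to\infty$, and $\Psi=\infty$. Otherwise, make an invertible change of input coordinates such that $S_2=\diag(\Id_r,0)$ and $S_1=\diag(\hat S_1,0)$. If $r=0$, both sides are zero.

For $r>0$, let a hat denote the leading $r\times r$ block. The first $r$ coordinates of $X$ satisfy the hypotheses for $(\hat S_1,\Id_r,\hat A,\hat B)$, and $W(C)$ depends only on $\hat C$. It remains to show $\Psi(\hat A,\hat B)\le\Psi(A,B)$, so let $(\hat C_1,\hat C_2)$ be feasible for $(\hat A,\hat B)$. By the Schur complement formula, $A\succeq\Pi\hat A\Pi^T$ for some $n\times r$ matrix $\Pi$ with leading block $\Id_r$. For $\epsilon>0$ and large $t$, the pair
\[
C_1=\Pi\hat C_1\Pi^T,\qquad C_2=\diag(\hat C_2+\epsilon\Id,\,t\Id)
\]
is feasible for $(A,B)$. Let $\epsilon\to0$.
\end{proof}

\section{The Crossing Condition for Any Two Channels}\label{sec:main}
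We can now state the main result.

\begin{theorem}\label{th:main}
Let $S_1,S_2,A,B\succeq0$ be arbitrary.
\begin{enumerate}
\item[(i)] If an input of any length satisfies $Q_A(S_1)\succeq0$ and $Q_B(S_2)\preceq0$, then
\begin{equation}\label{eq:cond}
\Psi(A,B)\ge0 .
\end{equation}
The same holds if, for each $\epsilon>0$, some input satisfies $Q_A(S_1)\succeq-\epsilon\Id$ and $Q_B(S_2)\preceq\epsilon\Id$.
\item[(ii)] Conversely, let $S_1\not\preceq S_2$ and assume \eqref{eq:cond}. For every $\epsilon>0$ and all large $m$, there is an input of length $m$ with
\[
\cE_X(S_1)\preceq\Id_m\otimes G_A(S_1)+\epsilon\Id,\qquad
\cE_X(S_2)\succeq\Id_m\otimes G_B(S_2)-\epsilon\Id .
\]
\item[(iii)] If $S_1\prec S_2$, then \eqref{eq:cond} is equivalent to $B\preceq A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Apply Lemma~\ref{lem:mi} with constant $U$.

(ii) We first make the inequality \eqref{eq:cond} strict. Choose $v$ with $v^T(S_1-S_2)v>0$, so that $W(vv^T)>0$. Given an integer $\ell$, choose a feasible pair in \eqref{eq:Psi} with
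\[
\ell\,[W(C_2)-W(C_1)]+W(vv^T)>0 .
\]
Form a pair $(U,X)$ of length $\ell+1$ with independent letters. The first $\ell$ letters are the Gaussian pairs belonging to $(C_1,C_2)$. The last has $X_{\ell+1}=U_{\ell+1}\sim\cN(0,vv^T)$.

Define $B_\ell\succeq0$ by $G_{B_\ell}(S_2)=\frac{\ell}{\ell+1}G_B(S_2)$. Then
\[
I(U;Y_1)>I(U;Y_2),\qquad E_{X|U}(S_1)\preceq G_A(S_1),\qquad E_X(S_2)\succeq G_{B_\ell}(S_2).
\]
Lemma~\ref{lem:mi} gives $\Psi(A,B_\ell)>0$.

Take $\ell$ so large that $G_{B_\ell}(S_2)\succeq G_B(S_2)-\frac\epsilon2\Id$. Take a feasible pair $(C_1,C_2)$ for $(A,B_\ell)$ with $W(C_2)>W(C_1)$. Now apply Lemma~\ref{lem:code} with $U_0\sim\cN(0,C_2-C_1)$ and $R=0$.

(iii) Normalize $S_2=\Id$, so that $\Delta\prec0$. The ratio in \eqref{eq:P} is then less than $1$ unless $Z_1=Z_2$. A feasible pair with $Z_1=Z_2$ exists exactly when $Z_B\preceq Z_A$.
\end{proof}

For $S_1\preceq S_2$ the exact condition is $B\preceq A$, by Lemma~\ref{lem:deg} and the Gaussian input. So every pair of channels is now covered. Part (i) includes $m=1$, while sharpness is asserted only for long inputs.

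Although \eqref{eq:P} is not a concave problem, Lemma~\ref{lem:enh} allows a solution to be certified locally. This gives the formula in the Introduction.

\begin{corollary}\label{cor:par}
For diagonal $S_1,S_2\succ0$ and diagonal $A,B\succeq0$, the value $\Psi(A,B)$ is the right side of \eqref{eq:parallel} minus its left side.
\end{corollary}
\begin{proof}
Normalize $S_2=\Id$ and solve \eqref{eq:P} in each coordinate. The scalar constraints are linear, so each scalar maximizer has multipliers. Their direct sum is a KKT point, hence a global maximizer.

In coordinate $i$, $W(c)=\log\frac{1+s_ic}{1+t_ic}$. If $s_i\ge t_i$, the value is $W(\infty)-W(0)=\log(s_i/t_i)$. If $s_i<t_i$, then $W$ is decreasing, and the value is $\min\{0,W(b_i)-W(a_i)\}$.
\end{proof}

For example, let $S_1=\diag(2,1)$, $S_2=\diag(1,4)$ and $A=0$. Then \eqref{eq:parallel} becomes $b_2\le1/2$. So if $E_X(S_1)\to0$, the smallest eigenvalue of $E_X(S_2)$ is asymptotically at most $1/6$, and this value is attained. Without the hypothesis on $S_1$, its supremum is $1/4$.

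\begin{corollary}\label{cor:sign}
Let $S_1\not\preceq S_2$.
\begin{enumerate}
\item[(a)] For each $C\succ0$ and all large $m$, some input has $\cE_X(S_1)\prec\Id_m\otimes G_C(S_1)$ and $\cE_X(S_2)\succ\Id_m\otimes G_C(S_2)$.
\item[(b)] If $S_1,S_2\succ0$, then \eqref{eq:cond} holds for all $A,B$ if and only if $|S_1|\ge|S_2|$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) We have $g_{C+vv^T}(S)-g_C(S)=\log(1+v^TG_S(C)v)$, and $S\mapsto G_S(C)$ is an order isomorphism. Hence $W(C+vv^T)>W(C)$ for some $v$. By continuity, $\Psi((1-\delta)C,(1+\delta)C)>0$ for small $\delta>0$. Apply Theorem~\ref{th:main}(ii).

(b) As $b\to\infty$, $W(C)\to\log(|S_1|/|S_2|)$ uniformly over $C\succeq b\Id$. So this number is a lower bound on every $\Psi(A,B)$, and it is the limit of $\Psi(0,b\Id)$.
\end{proof}

Thus there are three regimes for nonsingular channels. If $S_1\preceq S_2$, no eigenvalue can cross in the reverse direction. If $S_1\not\preceq S_2$ and $|S_1|<|S_2|$, all eigenvalues can do so, by an amount that \eqref{eq:cond} limits exactly. If $S_1\not\preceq S_2$ and $|S_1|\ge|S_2|$, no restriction remains.

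\section{Adding a Covariance Constraint}\label{sec:three}
The constraint $\Cov(X)\preceq P$ is an MMSE constraint at a third channel, $S=0$. One might expect Theorem~\ref{th:main} to extend by adding $C_2\preceq P$ to \eqref{eq:Psi}, perhaps after time sharing, that is, with random $(C_1,C_2)$. This is false.

\begin{theorem}\label{th:three}
There are $2\times2$ matrices $S_1,S_2,P,F\succeq0$ with the following properties.
\begin{enumerate}
\item[(i)] Some sequence of inputs has $\frac1m\sum_k\Ex X_kX_k^T\to P$, $\ E_X(S_1)\to0$ and $E_X(S_2)\to F$.
\item[(ii)] No sequence of random pairs $0\preceq C_1\preceq C_2$ satisfies all of
\[
\Ex C_2\preceq P+o(1)\Id,\quad \Ex G_{C_1}(S_1)\to0,\quad \Ex G_{C_2}(S_2)\succeq F-o(1)\Id,\quad \Ex[W(C_2)-W(C_1)]\ge0 .
\]
\end{enumerate}
\end{theorem}

The proof uses a Hermite perturbation, an idea of Abbe and Zheng \cite{AZ}. We use it in the form given by Liu \cite{Liu}, where third derivatives of narrower Gaussian densities cancel in a sum.

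\begin{proof}
\emph{Step 1: the channels.} Let $\rho=40$, $h=(1,\rho)^T$, $\beta=258\rho^4$ and $p^*=1/(64\|h\|^2-3)$. Let $P$ have eigenvalue $p\in[p^*/2,p^*]$ along $h$ and eigenvalue $1/4$ along $h^\perp$. Put
\[
\Sigma=\Id-P,\qquad S_2=\Sigma^{-1},\qquad S_1=\frac{16hh^T}{1-16h^TPh}.
\]
Then
\[
W(P)=\log\frac{\frac34(1-p)}{1-16\|h\|^2p}.
\]
This is strictly increasing in $p$ and vanishes at $p^*$. For $C=P+D\succeq0$,
\begin{equation}\label{eq:WD}
W(C)-W(P)=\log(1+16h^TDh)-\log|\Id+D| .
\end{equation}

\emph{Step 2: a bound for all Gaussian inputs.} For $z>-1$ let
\[
\varphi(z)=z-\log(1+z),\qquad \psi(z)=\frac{z^2}{1+z},\qquad \omega(z)=\frac{z^2}{1+|z|},
\]
where $\omega$ is defined for all real $z$. Then $\omega/2\le\varphi\le\psi$, and $\omega\le\psi\le2\omega$ on $[-\frac14,\infty)$. Also $\omega$ is even and increasing in $|z|$, with $t\,\omega(z)\le\omega(tz)\le t^2\omega(z)$ for $t\ge1$. We claim that for $D\succeq-P$,
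\begin{equation}\label{eq:claim}
\tr\psi(D)\le\varphi(16h^TDh)+\beta q,\qquad q=[\psi(D)]_{22}.
\end{equation}
Let $D$ have eigenvalues $z_1,z_2\ge-\frac14$ and eigenvectors $(\cos\theta,\sin\theta)$, $(-\sin\theta,\cos\theta)$, with $|\theta|\le\pi/4$. Then $q=\psi(z_1)\sin^2\theta+\psi(z_2)\cos^2\theta$, so $\psi(z_2)\le2q$. For $z_1$ there are three cases.
\begin{itemize}
\item If $|\sin\theta|\ge1/(4\rho)$, then $\psi(z_1)\le16\rho^2q$.
\item If $|z_1|\le8\rho^2|z_2|$, then $\psi(z_1)\le128\rho^4\psi(z_2)\le256\rho^4q$.
\item Otherwise $(\cos\theta+\rho\sin\theta)^2\ge\frac12$, so $|h^TDh|\ge\frac12|z_1|-2\rho^2|z_2|\ge\frac14|z_1|$. Hence $\varphi(16h^TDh)\ge\frac12\omega(4z_1)\ge2\omega(z_1)\ge\psi(z_1)$.
\end{itemize}
This proves \eqref{eq:claim}.

Let $\Lambda=16hh^T+\diag(0,\beta)-\Id$. Then $\Lambda\succeq0$, because $\|x\|^2\le2(h^Tx)^2+(2\rho^2+1)x_2^2$. Combine \eqref{eq:WD} and \eqref{eq:claim} with $\varphi\le\psi$ and $\psi(D)=(\Id+D)^{-1}-\Id+D$ to get
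\begin{equation}\label{eq:sep}
W(C)\le W(P)+\tr(\Lambda D)+\beta\big([(\Id+D)^{-1}]_{22}-1\big).
\end{equation}

\emph{Step 3: a non-Gaussian input.} Let $\gamma_K$ be the $\cN(0,K)$ density and $\mathcal L=\partial_1^3-\rho^{-3}\partial_2^3$. For $0<s<p^*/4$ put $f=(\mathcal L\gamma_{(1-s)\Id})/\gamma_\Id$. This function and its gradient are bounded.

As $s\to0$, $f$ and its gradient converge in $L^2(\gamma_\Id)$ to the function $-(y_1^3-3y_1)+\rho^{-3}(y_2^3-3y_2)$ and its gradient. Hence, with norms in $L^2(\gamma_\Id)$,
\[
\|f\|^2\to6(1+\rho^{-6}),\qquad \beta\|\partial_2f\|^2\to18\beta\rho^{-6}=2.9025 .
\]
Fix $s$ so that $\|f\|^2>5$ and $\beta\|\partial_2f\|^2<3$. For small $\eta>0$ choose $p$ with $W(P)=-4\eta^2$, and let $X_0$ have density
\[
\gamma_P+\eta\,\mathcal L\gamma_{P-s\Id}.
\]
This is nonnegative for small $\eta$, since $(\mathcal L\gamma_{P-s\Id})/\gamma_P$ is bounded uniformly in $p$.

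The Fourier transform of the perturbation has the factor $\xi_1^3-\rho^{-3}\xi_2^3$, which vanishes to third order at $0$ and identically on the line $\mathbb Rh$. So the density has mass one, mean zero and covariance $P$, and $h^TX_0$ is exactly Gaussian.

Receiver 2 sees $X_0$ plus $\cN(0,\Sigma)$ noise. This sum has covariance $\Id$ and density $(1+\eta f)\gamma_\Id$. Let $\mathsf J$ be its Fisher information matrix. For small $\eta$,
\begin{align*}
\cI_{X_0}(S_1)-\cI_{X_0}(S_2)&=W(P)+2\int(1+\eta f)\log(1+\eta f)\,\gamma_\Id=(\|f\|^2-4)\eta^2+O(\eta^3)>0,\\
\beta(\mathsf J_{22}-1)&=\beta\eta^2\int\frac{(\partial_2f)^2}{1+\eta f}\,\gamma_\Id<3\eta^2 .
\end{align*}
Fix such an $\eta$ and put $F=E_{X_0}(S_2)$. Lemma~\ref{lem:code}, with $U_0=X_0$, $C_1=0$ and $R=0$, gives (i).

\emph{Step 4: proof of (ii).} Suppose that such a sequence exists, and put $D=C_2-P$. The standard identity between MMSE and Fisher information \cite{GSV} gives
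\[
F=\Sigma-\Sigma\mathsf J\Sigma,\qquad G_{C_2}(S_2)=\Sigma-\Sigma(\Id+D)^{-1}\Sigma .
\]
So $\Ex(\Id+D)^{-1}\preceq\mathsf J+o(1)\Id$, and $\Ex D\preceq o(1)\Id$. Averaging \eqref{eq:sep} yields
\[
\limsup\Ex W(C_2)\le-4\eta^2+3\eta^2<0 .
\]
On the other hand, $\Ex G_{C_1}(S_1)\to0$ forces $C_1\to0$ in probability. Moreover, $W(C_1)^2\le c\tr C_2$ has bounded mean. Hence $\Ex W(C_1)\to0$, a contradiction.
\end{proof}

So the Gaussian description in Theorem~\ref{th:main} is exact for two channels and already fails for three. We do not determine the exact region under a covariance constraint.

\section{Application: MIMO Wiretap Channel with MMSE Constraints}\label{sec:app}
Let receiver 1 be the legitimate user and receiver 2 the eavesdropper. Besides keeping a uniform message $T$ secret, the sender must let the legitimate user estimate the transmitted signal well and must keep the eavesdropper from doing so. There is no separate power constraint.

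Call $R\ge0$ \emph{achievable} if there are stochastic encoders of lengths $m\to\infty$ and rates at least $R-o(1)$, with vanishing error probability, $I(T;Y_2)=o(m)$, and
\[
E_X(S_1)\preceq G_A(S_1)+o(1)\Id,\qquad E_X(S_2)\succeq G_B(S_2)-o(1)\Id .
\]

\begin{theorem}
Let $S_1\not\preceq S_2$. A rate $R\ge0$ is achievable if and only if $R\le\frac12\Psi(A,B)$.
\end{theorem}
\begin{proof}
Fano's inequality and the secrecy requirement give $R\le\liminf\frac1m[I(T;Y_1)-I(T;Y_2)]$. Since $E_{X|T}(S_1)\preceq E_X(S_1)$, Lemma~\ref{lem:mi} applies with $U=T$ and proves the converse.

If $R<\frac12\Psi(A,B)$, choose a feasible pair in \eqref{eq:Psi} whose objective exceeds $2R$, and use Lemma~\ref{lem:code} with $U_0\sim\cN(0,C_2-C_1)$. A positive endpoint follows by a diagonal argument. The case $R=\Psi(A,B)=0$ is Theorem~\ref{th:main}(ii).
\end{proof}

The crossing condition \eqref{eq:cond} is the zero-rate case of this theorem. When it holds with slack, half of the slack is exactly the rate at which a secret message can be sent.

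\end{document}
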